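# Integrability and exact degrees of all periodic reductions of the lattice super-KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $(p,q)$ travelling-wave reductions of the lattice super-KdV equation for all $p,q\ge1$ with $N=p+q\ge3$. Every reduction preserves an even closed two-form and has $N-1$ independent even invariants in involution, together with an odd invariant. For even $N$, one of the even invariants is preserved only up to sign. Every reduction lifts to a pseudo-automorphism of a smooth supervariety, and its tau functions are polynomials in the initial data. As a consequence we obtain the exact degree of every component of the solution over every finitely generated Grassmann algebra. With $M$ generators, the degree after $\nu$ steps is asymptotic to $(\lfloor M/2\rfloor+1)N\nu^2/(2pq)$. Quadratic growth was previously established for $(p,q)=(2,1)$ and $M=2$.

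## 1. Introduction

The simplest travelling-wave reductions of lattice soliton equations are QRT mappings [1]. Longer periods give mappings of higher dimension, whose invariants come from the staircase method [2]. One expects such a mapping to have enough commuting invariants, and one expects the degrees of its iterates to grow polynomially.

For the ordinary lattice KdV equation, Liouville integrability has been proved for large families of periods [3, 4]. Quadratic degree growth was derived for general periods from a conjecture in [5]. It was recently proved for the periods $(1,s)$ by constructing pseudo-automorphisms [6].

Much less is known when anticommuting variables are present. Xue, Levi and Liu [7] found the lattice super-KdV equation, and Carstea [8] gave its bilinear form and solitons. Carstea and Takenawa [9] studied the $(2,1)$ reduction, a super-QRT mapping, and found two invariants. Over a Grassmann algebra with two generators they obtained a four-dimensional map that fails the singularity confinement test [11], and they observed that its degrees grow quadratically. They proved this growth in [10], using seventeen blow-ups. Related work on Somos recurrences over the dual numbers is in [12].

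In this paper we treat all periods and all finitely generated Grassmann algebras. There are three results.

1. Every reduction is Liouville integrable, in the sense made precise in Theorem 3.1.
2. Every reduction is a pseudo-automorphism of a supervariety and has polynomial tau functions (Theorems 4.1 and 4.2). In particular, singularities are confined when the Grassmann variables are not split into components.
3. The denominator and the degree of every Grassmann component of the solution are given by an exact formula (Theorem 5.1).

Several ideas come from the purely even theory. Without odd variables, our elementary moves are Adler's recuttings [13], and our tau functions are those of Noumi and Yamada [14]. The trace formula below extends that of Veselov and Shabat [15]. The two-form is modelled on [16]. Involutivity is proved through the spectrality property of Kuznetsov and Sklyanin [17], and degrees are computed from divisors as in [18].

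Section 2 rewrites the equation and sets up the reductions. Section 3 treats the invariants. Section 4 constructs the space of initial conditions, and Section 5 computes the degrees.

## 2. Lattice super-KdV equation and the staircase method

Let $u$ be even and $\psi$ odd, and put $\Delta=2(p_2-p_1)+u_{n+1,m}-u_{n,m+1}$. The lattice super-KdV equation is

$$
\begin{aligned}
\psi_{n+1,m+1}-\psi_{n,m}&=\frac{2(p_1+p_2)}{\Delta}(\psi_{n+1,m}-\psi_{n,m+1}),\\
u_{n+1,m+1}-u_{n,m}&=\frac{2(p_1+p_2)}{\Delta}(u_{n+1,m}-u_{n,m+1})\\
&\quad-\frac{(p_1+p_2)(\Delta+2p_2-2p_1)}{\Delta^2}(\psi_{n+1,m}-\psi_{n,m+1})(\psi_{n,m+1}-\psi_{n,m}).
\end{aligned}\tag{1}
$$

### 2.1. A symmetric form

Set $y=p_1n+p_2m-u/2$ and $\theta=\psi/2$. Label the vertices $(n,m)$, $(n+1,m)$, $(n,m+1)$, $(n+1,m+1)$ of a square by $0,1,2,3$. Write $\alpha=p_1$ for the parameter of the edges $01,23$, and $\beta=p_2$ for that of $02,13$. Put

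$$
\begin{gathered}
a=\alpha+\beta,\quad \delta=\beta-\alpha,\quad S=y_3-y_0,\quad W=y_2-y_1,\\
\mu=\theta_3-\theta_0,\quad \rho=\theta_2-\theta_1,\quad \eta=\theta_1-\theta_0,\\
e=\mu\eta,\quad s=S-e,\quad t=W-\eta\rho .
\end{gathered}
$$

Since $\Delta=2W$, system (1) reads $W\mu=-a\rho$ and $S=a\delta/W+a(\delta+W)\eta\rho/W^2$. The first equation gives $\mu\rho=0$ and $e=a\eta\rho/W$. Hence (1) is equivalent to

$$
st=a\delta,\qquad W\mu=t\mu=-a\rho,\qquad S\rho=s\rho=-\delta\mu. \tag{2}
$$

Solving for the vertex $2$ gives

$$
y_2=y_1+\frac{\delta(a+e)}{s},\qquad \theta_2=\theta_1-\frac{\delta\mu}{s}. \tag{3}
$$

Let $\phi=(\theta_0+\theta_3)/2$, $\phi'=(\theta_1+\theta_2)/2$ and $\kappa=\phi'-\phi$. Because $\mu\rho=0$, we have $s=S+\kappa\mu$ and $t=W-\kappa\rho$. This shows that (2) has two symmetries:

- the exchange $1\leftrightarrow2$, $\alpha\leftrightarrow\beta$;
- the reflection $(0,1,2,3)\mapsto(2,3,0,1)$, $\beta\mapsto-\beta$.

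### 2.2. A $3\times3$ Lax pair

The Lax matrices in [7, 9] are $4\times4$. We use smaller even supermatrices, in which the second index is the odd one:

$$
G(b,\eta)=\begin{pmatrix}1&0&0\\ \eta&1&0\\ b&-\eta&1\end{pmatrix},\qquad
J_\alpha(\lambda)=\begin{pmatrix}0&0&1\\0&\lambda+\alpha&0\\ \lambda^2-\alpha^2&0&0\end{pmatrix}.
$$

The first family is a group, with $G(b',\eta')G(b,\eta)=G(b+b'-\eta'\eta,\eta+\eta')$. To an edge from $i$ to $j$ with parameter $\alpha$ we attach

$$
G_{ij}=G(y_j-y_i,\theta_j-\theta_i),\qquad A_{ij}=G_{ij}J_\alpha G_{ij}.
$$

**Lemma 2.1.** *Equations (2) imply $A_{13}A_{01}=A_{23}A_{02}$.*

*Proof.* We have $G_{13}G_{01}=G_{23}G_{02}=G(s,\mu)$, and therefore $G_{23}^{-1}G_{13}=G_{02}G_{01}^{-1}=G(t,\rho)$. The claim becomes $G(t,\rho)K_{\alpha\beta}=K_{\beta\alpha}G(t,\rho)$, where

$$
K_{\alpha\beta}=J_\beta G(s,\mu)J_\alpha=
\begin{pmatrix}\lambda^2-\alpha^2&-(\lambda+\alpha)\mu&s\\0&(\lambda+\alpha)(\lambda+\beta)&(\lambda+\beta)\mu\\0&0&\lambda^2-\beta^2\end{pmatrix}.
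$$

By (2), both sides equal

$$
\begin{pmatrix}\lambda^2-\alpha^2&-(\lambda+\alpha)\mu&s\\(\lambda^2-\alpha^2)\rho&(\lambda+\alpha)(\lambda+\beta)&(\lambda+\alpha)\mu\\(\lambda^2-\alpha^2)t&-(\lambda^2-\alpha^2)\rho&\lambda^2-\alpha^2\end{pmatrix}.\qquad\square
$$

### 2.3. Periodic reductions

Let $u,\psi$ have period $(p,q)$, where $p,q\ge1$ need not be coprime. Periods $(p,-q)$ reduce to this case by the reflection above. Put

$$
N=p+q,\qquad c=pp_1+qp_2,\qquad g=\lfloor(N-1)/2\rfloor,\qquad \nu=pm-qn .
$$

**Throughout, we assume $N\ge3$ and $p_1p_2(p_1^2-p_2^2)\,c\neq0$.**

A *staircase* $\Sigma$ is a $(p,q)$-periodic path with steps $(1,0)$ and $(0,1)$. We index its vertices by $i=n+m$, so that $y_{i+N}=y_i+c$ and $\theta_{i+N}=\theta_i$. Let $\alpha_i\in\{p_1,p_2\}$ be the parameter of the edge $(i-1,i)$, and set

$$
\begin{gathered}
a_i=\alpha_i+\alpha_{i+1},\quad \delta_i=\alpha_{i+1}-\alpha_i,\quad S_i=y_{i+1}-y_{i-1},\\
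\mu_i=\theta_{i+1}-\theta_{i-1},\quad e_i=\mu_i(\theta_i-\theta_{i-1}),\quad s_i=S_i-e_i .
\end{gathered}
$$

All $a_i$ are nonzero. At a *corner*, meaning $\delta_i\ne0$, formula (3) defines the *flip*

$$
y_i'=y_i+\frac{\delta_i(a_i+e_i)}{s_i},\qquad \theta_i'=\theta_i-\frac{\delta_i\mu_i}{s_i},\qquad \alpha_i\leftrightarrow\alpha_{i+1}. \tag{4}
$$

It is applied at all indices congruent to $i$ modulo $N$. It is an involution, and it preserves $\mu_i$, $e_i$ and $s_i$. Any two staircases are connected by flips.

Initial data are given on the staircase $\Sigma_0=\{0\le\nu<N\}$. Each translation of $\mathbb Z^2$ induces a birational map of these data, which we call a *reduced mapping*. It consists of flips, a relabelling of the vertices, and the addition of a constant to all $y_i$. For coprime $p,q$ the reduced mappings are the powers of $\nu\mapsto\nu+1$.

All rational functions of the data lie in $\mathcal R=\mathbb C(y_1,\dots,y_N)\otimes\Lambda[\theta_1,\dots,\theta_N]$. The *body* $f^\circ$ of $f\in\mathcal R$ is its value at $\theta=0$. An even element is invertible exactly when its body is nonzero.

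## 3. Invariants and Liouville integrability

Let $T(\lambda)=A_{N-1,N}\cdots A_{01}$ be the monodromy matrix of a staircase, and define

$$
F(\lambda)=\sum_kF_k\lambda^k=\operatorname{str}T(\lambda)+\prod_{i=1}^N(\lambda+\alpha_i).
$$

The matrix $T$ is conjugate to the ordered product of the matrices

$$
J_{\alpha_{i+1}}G(s_i,\mu_i)=\begin{pmatrix}s_i&-\mu_i&1\\(\lambda+\alpha_{i+1})\mu_i&\lambda+\alpha_{i+1}&0\\ \lambda^2-\alpha_{i+1}^2&0&0\end{pmatrix}.
$$

Expanding the supertrace shows that $F$ is a sum over the tilings of the cycle $\mathbb Z/N$ by single sites and arcs $[j,k]$ with $j<k<j+N$. A single site $i$ has weight $s_i$. An arc has weight

$$
\mu_j\mu_k\prod_{l=j+1}^k(\lambda+\alpha_l),\qquad\text{plus }\lambda^2-\alpha_k^2\text{ if }k=j+1. \tag{5}
$$

In particular, $F_k$ is nilpotent for odd $k$. With sums taken over one period, we also define

$$
\Gamma=\sum_i\theta_i\theta_{i+1},\qquad Q_\sigma=\sum_i\sigma^i(S_i-\sigma a_i)\theta_i .
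$$

Here $\sigma=+1$, or $\sigma=\pm1$ when $N$ is even. Finally, let $\Omega=d\Theta$, where

$$
\Theta=\sum_i\Big[-\big(\tfrac12S_i+\theta_i\mu_i\big)dy_i+\big(S_i\theta_i-\alpha_{i+1}\theta_{i+1}-\alpha_i\theta_{i-1}\big)d\theta_i\Big]. \tag{6}
$$

We treat $d$ as an even derivation and evaluate forms on even vector fields, allowing auxiliary odd constants. An even function $I$ is *Hamiltonian* if, locally, $\iota_X\Omega=dI$ for some vector field $X$. The bracket of Hamiltonian functions is $\{I,I'\}=X(I')$. An odd function is handled by multiplying it by an odd constant.

**Theorem 3.1.**

1. *The reduced mappings preserve $\Omega$, $F(\lambda)$, $\Gamma$ and $Q_+$. For even $N$, the translation by $(k,l)$ multiplies $Q_-$ by $(-1)^{k+l}$.*
2. *On a dense open set, $\Omega$ has constant rank $(2g|N)$.*
3. *Consider the $N-1$ even functions*
$$
F_0,F_2,\dots,F_{2g-2};\qquad F_1,F_3,\dots,F_{2g-3},\ \Gamma,\ \text{ and }Q_+Q_-\text{ if }N\text{ is even}.
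$$
*These functions and $Q_+$ are Hamiltonian, and all their brackets vanish.*
4. *The first $g$ functions have algebraically independent bodies. The other $\lfloor N/2\rfloor$ are nilpotent, and their parts quadratic in $\theta$ are linearly independent over $\mathbb C(y)$.*

Hamiltonian functions are constant along the kernel of $\Omega$. So they descend to the local quotient by this kernel, which is a symplectic supermanifold of dimension $(2g|N)$. Their number $N-1=\lfloor(2g+N)/2\rfloor$ is half the total dimension, rounded down. This is the count used for super-Hamiltonian systems, for example in [19], and it is what we mean by Liouville integrability. For even $N$ one passes to the second iterate to remove the sign of $Q_-$.

The proof rests on two lemmas. Write $\langle\chi,\chi'\rangle=\chi\,d\chi'+\chi'\,d\chi$. Then $\Theta$ is the sum, over the edges of one period, of

$$
\Theta_{ij}=-\big(\tfrac12(y_j-y_i)+\theta_i\theta_j\big)(dy_i+dy_j)+(y_j-y_i)(\theta_id\theta_i+\theta_jd\theta_j)-\alpha\langle\theta_i,\theta_j\rangle,
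$$

where $\alpha$ is the parameter of the edge.

**Lemma 3.2.** *On solutions of (2), with $\alpha$ and $\beta$ allowed to vary,*

$$
\Xi:=\Theta_{01}+\Theta_{13}-\Theta_{02}-\Theta_{23}=\log s\;d(a\delta)-\phi\rho\,da+\phi'\mu\,d\delta+\text{an exact form}.
$$

*Proof.* Collect the four kinds of terms and use $\mu\rho=0$:

$$
\Xi=\tfrac12(S\,dW-W\,dS)+(\phi'\mu\,dW-\phi\rho\,dS)+\big(W\langle\phi,\mu\rangle-S\langle\phi',\rho\rangle\big)+\big(a\langle\phi,\rho\rangle-\delta\langle\phi',\mu\rangle\big).
$$

The relations $W\mu+a\rho=0$ and $S\rho+\delta\mu=0$, together with their differentials, give

$$
W\langle\phi,\mu\rangle+a\langle\phi,\rho\rangle=-\phi(\mu\,dW+\rho\,da),\qquad
S\langle\phi',\rho\rangle+\delta\langle\phi',\mu\rangle=-\phi'(\rho\,dS+\mu\,d\delta).
$$

Hence

$$
\Xi=\tfrac12(S\,dW-W\,dS)+\kappa\mu\,dW+\kappa\rho\,dS-\phi\rho\,da+\phi'\mu\,d\delta .
$$

From $s=S+\kappa\mu$ and $t=W-\kappa\rho$ we obtain

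$$
s\,dt-t\,ds=S\,dW-W\,dS+2\kappa\mu\,dW+2\kappa\rho\,dS-d\big(\kappa(S\rho+W\mu)\big).
$$

Finally, $\tfrac12(s\,dt-t\,ds)=\tfrac12d(st)-st\,d\log s$, and $st=a\delta$. $\square$

The functions $\Gamma$ and $Q_\sigma$ are also sums over edges, of $\theta_i\theta_{i+1}$ and of $\sigma^i(y_{i+1}-y_i-\sigma\alpha_{i+1})(\theta_i+\sigma\theta_{i+1})$ respectively. Around a square these edge terms sum, up to sign, to

$$
\theta_1\mu-\theta_2\mu=0,\qquad (W\mu+a\rho)-\sigma(S\rho+\delta\mu)=0. \tag{7}
$$

Fix a number $\beta$ with $\beta\ne0$ and $\beta^2\ne p_1^2,p_2^2$. The body of $T(\beta)$ consists of a constant scalar block and a $2\times2$ block. The latter has constant determinant, and its trace has top-degree part $\prod S_i$. So at a generic point $T(\beta)$ has three eigenvalues with distinct bodies. Let $w_\pm(\beta)$ be the two that come from the $2\times2$ block.

**Lemma 3.3.** *The functions $\Gamma$ and $w_\pm(\beta)$ have Hamiltonian vector fields that annihilate $F(\lambda)$, $\Gamma$ and $Q_\sigma$.*

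*Proof.* The field $Y=\sum\partial_{y_i}$ preserves $\Theta$, $F$, $\Gamma$ and $Q_\sigma$, and $\iota_Y\Theta=-c-2\Gamma$. Thus $\iota_Y\Omega=2\,d\Gamma$.

Let $w=w_\pm(\beta)$, and transport its eigenvector along the staircase by the matrices $A_{i-1,i}(\beta)$. For every base point, the $(1,3)$ entry of the monodromy matrix has nonzero body, because its top-degree part is a product of $N-1$ of the $S_i$. So generically all the transported vectors have invertible first components. We normalise them as

$$
(1,-\chi_i,-v_i)^{\mathsf T}=G(v_i,\chi_i)^{-1}(1,0,0)^{\mathsf T}.
$$

The sequences $v_i,\chi_i$ are periodic. Define $\tilde y_i=y_i+v_i$ and $\tilde\theta_i=\theta_i+\chi_i$.

Consider the square with vertices $0=i-1$, $1=i$, $2=\widetilde{i-1}$, $3=\tilde i$ and parameters $\alpha=\alpha_i$, $\beta$. We have

$$
A_{01}(\beta)\,G_{02}^{-1}(1,0,0)^{\mathsf T}=G_{01}J_\alpha(\beta)(1,-\rho,-t)^{\mathsf T}=-t\,G_{01}\big(1,\;a\rho/t,\;-a\delta/t\big)^{\mathsf T},
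$$

whereas $G_{13}^{-1}(1,0,0)^{\mathsf T}=G_{01}(1,-\mu,-s)^{\mathsf T}$. These two vectors are proportional by construction, so (2) holds on every such square. Moreover $w=\prod(-t)$, the product being over $N$ consecutive squares. Hence $\prod s=\prod_i(\alpha_i^2-\beta^2)/w$.

We obtain a local map $B_\beta:(y,\theta)\mapsto(\tilde y,\tilde\theta)$, analytic in $\beta$. By the reflection symmetry, the same construction with $-\beta$ provides its local inverse. By Lemma 2.1 and (7), it preserves $F$, $\Gamma$ and $Q_+$, and it changes the sign of $Q_-$.

Now let $\beta$ vary, and write $B$ for the map of $(y,\theta,\beta)$. On each square,

$$
\phi'\mu-\phi\rho=\theta_1\theta_3-\theta_0\theta_2+2\theta_0\theta_1 .
$$

Summing Lemma 3.2 over a period, the terms attached to the edges from $i$ to $\tilde i$ cancel, and

$$
\Theta-B^*\Theta=2(\Gamma-\beta\log w)\,d\beta+\text{an exact form}.
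$$

Thus $\Omega-B^*\Omega=2\,d(\Gamma-\beta\log w)\wedge d\beta$. It follows that $B_\beta^*\Omega=\Omega$, and that $X=(dB_\beta)^{-1}\partial_\beta B_\beta$ satisfies $\iota_X\Omega=2\,d(\Gamma-\beta\log w)$ at fixed $\beta$.

The pull-backs of $F$, $\Gamma$ and $Q_\sigma$ by $B_\beta$ do not depend on $\beta$, so $X$ annihilates these functions. The required field for $w$ is $w\,(Y-X)/(2\beta)$. $\square$

*Proof of Theorem 3.1.*

**Part 1.** Flips preserve all the quantities by Lemmas 2.1 and 3.2 and by (7). Adding a constant to all $y_i$ changes none of them. Relabelling only produces the sign of $Q_-$.

**Part 2.** At $\theta=0$, the odd block of $\Omega$ is a symmetric matrix whose determinant has top-degree part $\prod S_i$. So it is generically nondegenerate. On its orthogonal complement, $\Omega$ is a skew $N\times N$ matrix with even entries. Its body is $\sum dy_i\wedge dy_{i+1}$, of rank $2g$.

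If $N=2g+1$, the sub-Pfaffians form a kernel vector with nonzero body. If $N=2g+2$, the field $\sum(-1)^i\partial_{y_i}$ preserves $\Theta$ and has zero contraction with it, so it lies in the kernel. The Pfaffian argument then applies to the quotient by this field.

**Part 3.** The superdeterminant of $T(\beta)$ is $\prod(\alpha_i-\beta)$. Therefore

$$
F(\beta)=w_++w_--\frac{w_+w_-}{\prod(\alpha_i-\beta)}+\prod(\beta+\alpha_i).
$$

By Lemma 3.3 and interpolation in $\beta$, every $F_k$ has a Hamiltonian vector field that annihilates $F$, $\Gamma$ and $Q_\sigma$.

For an odd constant $\xi$, define $Z_\sigma$ by $Z_\sigma\theta_i=\sigma^i\xi$ and $Z_\sigma y_i=(1-\sigma)\sigma^i\xi\theta_i$. The form $\iota_{Z_\sigma}\Omega$ is the sum of two expressions. The first comes from applying $Z_\sigma$ to the coefficients of (6), and the second from applying $d$ to them:

$$
\begin{gathered}
\xi\sum_i\sigma^i\Big[-\tfrac{1+\sigma}2\mu_i\,dy_i+(S_i-\sigma a_i)\,d\theta_i-(1-\sigma)\mu_i\theta_i\,d\theta_i\Big],\\
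\xi\,dQ_\sigma+\xi\sum_i\sigma^i\Big[\tfrac{1-\sigma}2\theta_i\,dS_i+(1-\sigma)\mu_i\theta_i\,d\theta_i\Big].
\end{gathered}
$$

Since $\sum\mu_i\,dy_i=-\sum\theta_i\,dS_i$, the sum is $2\xi\,dQ_\sigma$. Also $\sum S_i=\sum a_i=2c$, and for even $N$ both alternating sums vanish. Hence $Z_+Q_\sigma=0$. This proves part 3.

**Part 4.** Regard $F$ as a polynomial in $y_0$, with $y_1,\dots,y_{N-1}$ fixed. Only $s_1$ and $s_{-1}$ contain $y_0$. By (5), the coefficient of $y_0^2$ is $-s_0C(\lambda)$, where $C=\sum C_k\lambda^k$ is the tiling sum of the open chain $2,\dots,N-2$.

The variables $S_2,\dots,S_{N-2}$ are independent. For odd $N$, the variable $S_0$ is independent of them. For even $N$, we have $S_0=c-S_2-S_4-\dots-S_{N-2}$.

Order monomials by degree in $y_0$, then by degree in the $S_i$, then lexicographically. For $0\le j<g$, the leading monomial of $F_{2j}^\circ$ is

$$
y_0^2\,S_*\,S_2S_3\cdots S_{N-2-2j},
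$$

with $S_*=S_0$ for odd $N$ and $S_*=S_2$ for even $N$. These monomials are multiplicatively independent, so the $F^\circ_{2j}$ are algebraically independent.

Now let $k\le2g-3$ be odd. The part of $C_k$ that is quadratic in $\theta$ has top degree $N-4-k$ in the $S_i$. In that degree it involves only products $\mu_j\mu_l$ with $l-j\le k$, and it contains the term $\mu_2\mu_{2+k}S_{3+k}\cdots S_{N-2}$. The forms $\mu_2,\dots,\mu_{N-2}$ are linearly independent, so these quadratic parts are independent by triangularity. None of them involves $\theta_0$, whereas $\Gamma$ does. Taking leading coefficients in $y_0$, we conclude that the quadratic parts of $F_1,\dots,F_{2g-3}$ and $\Gamma$ are independent.

For even $N$, these quadratic parts are unchanged by $\theta_i\mapsto\theta_i+(-1)^i\xi$, while $Q_+Q_-$ changes by $4c\,Q_+\xi\neq0$. So $Q_+Q_-$ is independent of them. $\square$

**Remark 3.4.** For $(p,q)=(2,1)$ the even invariants are $F_0$ and $\Gamma$, and $\Gamma$ is a multiple of the invariant $\gamma$ of [9]. In the variables $x_\nu=u_{\nu+1}-u_\nu$ and $\zeta_\nu=\psi_{\nu+1}-\psi_\nu$, the function $Q_+$ is a multiple of

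$$
x_{\nu-1}\zeta_\nu-x_\nu\zeta_{\nu-1}.
$$

This is a third invariant of the super-QRT mapping, not listed in [9].

## 4. Space of initial conditions and tau functions

Let $\mathbb A$ be the affine superspace with coordinates $y_i,\theta_i$ attached to a staircase $\Sigma$. For each $i$ modulo $N$, introduce even variables $\varepsilon,h$ and an odd variable $\omega$ by

$$
y_i=-\frac{a_i+e_i}{\varepsilon},\qquad \theta_i=\frac{\mu_i}{\varepsilon}+\omega,\qquad s_i=\delta_i\varepsilon+h\varepsilon^2. \tag{8}
$$

Then $e_i=\mu_i(\omega-\theta_{i-1})$ and $y_{i+1}=y_{i-1}+e_i+s_i$ are polynomials in the new variables.

Let $U_i$ be the affine superspace with even coordinates $\varepsilon,h,y_j$ ($j\not\equiv i,i+1$) and odd coordinates $\omega,\theta_j$ ($j\not\equiv i$). Formula (8) identifies $\{\varepsilon\ne0\}\subset U_i$ with $\{y_i\ne0\}\subset\mathbb A$. Gluing all the $U_i$ to $\mathbb A$ gives a smooth supervariety $X_\Sigma$.

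The prime divisors of $X_\Sigma$ are the hypersurfaces of $\mathbb A$ and the $N$ divisors $D_i=\{\varepsilon=0\}\subset U_i$. We write $E_i$ for the hypersurface $\{s_i=0\}$ of $\mathbb A$. Each prime divisor has a local ring inside $\mathcal R$. For $D_i$ and $E_i$ we also keep track of the local equations $\varepsilon$ and $s_i$, up to units.

Adding a constant to all $y_j$ replaces $\varepsilon$ by $\varepsilon+O(\varepsilon^2)$. It changes neither the local ring of $D_i$ nor its equation.

**Theorem 4.1.** *The flip at a corner $i$ is an isomorphism in codimension one, $X_\Sigma\dashrightarrow X_{\Sigma'}$. Including local equations, it identifies*

$$
D_i=E_i',\qquad E_i=D_i',\qquad D_j=D_j'\quad(j\not\equiv i).
$$

*Hence every reduced mapping is a pseudo-automorphism of $X_{\Sigma_0}$.*

*Proof.* The flip is an automorphism of $\{S_i^\circ\ne0\}\subset\mathbb A$, so only $E_i$ and the $D_j$ need attention. It is enough to check three things along each of them:

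- the new coordinates are regular;
- the new local equation is a unit times the old one;
- the induced map between the bodies of the divisors is birational.

This gives one inclusion of local rings. The other follows because the flip is an involution.

*(a) The divisors $D_i$ and $E_i$.* Omit the index $i$. Substituting (8) into (4) gives

$$
s=\varepsilon(\delta+h\varepsilon),\qquad y'=-(a+e)x,\qquad \theta'=\omega+x\mu,\qquad\text{where }x=\frac h{\delta+h\varepsilon}.
$$

The inverse is given by $x=-y'/(a+e)$, $\varepsilon=s/(\delta+xs)$, $h=x(\delta+xs)$ and $\omega=\theta'-x\mu$. Both maps are regular along the divisors, since $\delta\neq0$. So $D_i=E_i'$, and by symmetry $E_i=D_i'$.

*(b) The divisor $D_{i+1}$.* Take $i=1$, and let $O(\varepsilon^k)$ refer to the local ring of $D_2$. Put

$$
\mu=\mu_2,\qquad \eta=\theta_1-\theta_0,\qquad f=\mu\mu_1=e_2+\mu\eta .
$$

By (8), $s_1=-(a_2+f)/\varepsilon+O(1)$. Hence $y_1'-y_1=O(1)$, and

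$$
\rho:=\theta_1'-\theta_1=\frac{\delta_1\mu}{a_2}+O(\varepsilon),\qquad \mu\rho=-\frac{\delta_1f}{s_1}=O(\varepsilon).
$$

The new parameters at the vertex $2$ are $a_2'=\alpha_1+\alpha_3$ and $\delta_2'=\alpha_3-\alpha_1$. Using $\rho\mu_1=0$ and $t=a_1\delta_1/s_1$, we find

$$
\begin{aligned}
\mu_2'&=\mu-\rho=\frac{a_2'}{a_2}\mu+O(\varepsilon),\\
e_2'&=e_2-\mu\rho+\rho\eta=e_2+\frac{\delta_1}{a_2}\mu\eta+O(\varepsilon),\\
s_2'&=s_2-t+\mu\rho=s_2-\frac{\delta_1(a_1+f)}{s_1}=\delta_2'\,\frac{a_2'+f}{a_2+f}\,\varepsilon+O(\varepsilon^2).
\end{aligned}
$$

The last step uses $a_1\delta_1+a_2\delta_2=a_2'\delta_2'$ and $\delta_1+\delta_2=\delta_2'$.

Any product of two of $e_2,f,\mu\eta$ vanishes, and $a_2'+\delta_1=a_2$. Therefore

$$
\big(a_2'+e_2+\delta_1\mu\eta/a_2\big)(a_2+f)=(a_2'+f)(a_2+e_2).
$$

It follows that

$$
\varepsilon'=\frac{a_2'+e_2'}{a_2+e_2}\,\varepsilon=\frac{a_2'+f}{a_2+f}\,\varepsilon+O(\varepsilon^2).
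$$

Thus $s_2'-\delta_2'\varepsilon'=O(\varepsilon^2)$, and $\mu_2'/\varepsilon'=\mu/\varepsilon+O(1)$ because $\mu f=0$. So $h'$ and $\omega'$ are regular.

On the body of $D_2$ the $y$-coordinates are unchanged. Expanding $S_2'=S_2-a_1\delta_1/(y_2-y_0)$ in powers of $1/y_2$ gives

$$
a_2'^2h'=a_2^2h-a_1\delta_1y_0 ,
$$

so the induced map is birational. This calculation allows $\delta_2=0$ or $\delta_2'=0$, and it covers $N=3$.

*(c) The divisor $D_{i-1}$.* Reverse the order of the vertices and change the signs of all $\alpha_j$. Then $a_j,\mu_j,e_j,s_j$ change sign and $\delta_j$ does not. Formula (4) is unchanged, and so is (8) after $(\varepsilon,h)\mapsto(-\varepsilon,-h)$. This reduces (c) to (b).

*(d) The remaining $D_j$.* The flip does not affect $\varepsilon,h,\omega$, so it suffices that $s_i$ be a unit along $D_j$. On the body of $D_j$ the only relation among the finite $y$'s is $y_{j+1}=y_{j-1}$. This makes $S_i$ constant only when $N=4$ and $j\equiv i+2$. In that case $S_i=c\neq0$. $\square$

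Define a periodic tau function on the lattice by

$$
\tau=1\ \text{ on }\Sigma_0,\qquad \tau_1\tau_2=s\,\tau_0\tau_3\ \text{ on every square}. \tag{9}
$$

**Theorem 4.2.** *For every lattice point $P$, the functions $\tau_P$, $\tau_Py_P$ and $\tau_P\theta_P$ are polynomials in the initial data, and $\tau_P^\circ$ is irreducible or constant.*

*If $\tau_P^\circ$ is irreducible, it divides neither $(\tau_Py_P)^\circ$ nor the part of $\tau_P\theta_P$ linear in $\theta$. The bodies $\tau_P^\circ$ at the $N$ vertices of a period of any staircase are pairwise coprime.*

*Proof.* Any two staircases through $P$ are connected by flips that do not move $P$. By Theorem 4.1, $P$ therefore determines a prime divisor $D_P$ of $X_{\Sigma_0}$, with a local equation $\varepsilon$. The $N$ vertices of a period of a staircase give distinct divisors.

By (8), $y_P$ and $\theta_P$ are regular along all other divisors. Along $D_P$, the function $\varepsilon y_P$ is a unit, and $\varepsilon\theta_P$ is congruent modulo $\varepsilon$ to $\mu$, which can be taken as one of the odd coordinates.

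At a corner $i$, steps (a)–(d) show that $\operatorname{div}s_i=E_i+D_i-D_{i-1}-D_{i+1}$. So on every square, with its vertices labelled $0,1,2,3$,

$$
\operatorname{div}s=D_1+D_2-D_0-D_3 .
$$

For $P\in\Sigma_0$ the divisor $D_P$ does not meet $\mathbb A$. Induction using (9) now gives $\operatorname{div}\tau_P=D_P$ on $\mathbb A$ for every $P$.

Hence $\tau_P$, $\tau_Py_P$ and $\tau_P\theta_P$ are regular along every hypersurface of $\mathbb A$. Their coefficients in $\mathbb C(y)$ have no poles, so they are polynomials. The remaining assertions follow from $\operatorname{div}\tau_P=D_P$ and the behaviour along $D_P$ described above. $\square$

**Remark 4.3.** By Theorem 4.1 no divisor is ever contracted, so all singularities are confined. This does not conflict with the unconfined pattern in [9]. That pattern starts where a nilpotent component is infinite and the body is finite, and such a locus is not a divisor of $X_\Sigma$.

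## 5. Finitely generated Grassmann algebra

Let the Grassmann algebra have generators $\xi_1,\dots,\xi_M$. For $I\subset\{1,\dots,M\}$ let $\xi^I$ be the ordered product, and write

$$
u_P=\sum_{|I|\text{ even}}u_{P,I}\,\xi^I,\qquad \psi_P=\sum_{|I|\text{ odd}}u_{P,I}\,\xi^I .
$$

Every component $u_{P,I}$ is an ordinary rational function of the components of the initial data. Its denominator involves only the bodies $u_{j,\emptyset}$.

Fix a nonempty set $K\subset\mathbb Z/N$. Let $\deg_K$ denote the degree in the variables $u_{j,\emptyset}$, $j\in K$. For a fraction in lowest terms this is the larger of the degrees of numerator and denominator. For $P=(n,m)$ put $i=n+m$ and

$$
d_K(P)=\#\big\{(k,l)\in\mathbb Z_{\ge1}^2:\ kq+lp\le\nu(P),\ \ \{i+k-l-1,\ i+k-l+1\}\cap K\ne\emptyset\big\}. \tag{10}
$$

When $K=\mathbb Z/N$ the second condition always holds, and we write $d(P)$. Then $d(P)=\nu^2/(2pq)+O(\nu)$.

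**Theorem 5.1.** *Let $\nu(P)\ge N$. For every $M$ and every $I$, the denominator of $u_{P,I}$ in lowest terms is $(\tau_P^\circ)^{\lfloor|I|/2\rfloor+1}$, and*

$$
\deg_Ku_{P,I}=\big(\lfloor|I|/2\rfloor+1\big)\,d_K(P).
$$

*The only exception to the degree formula is $I=\emptyset$ with $i\in K$, where the degree is $d_K(P)+1$.*

*Proof.* We work with $y,\theta$, which differ from $u,\psi$ by an affine change.

*Behaviour at infinity.* Define the order of a rational function as the $K$-degree of its numerator minus that of its denominator. Let $\mathcal B\subset\mathcal R$ be the subring of elements whose coefficients all have order at most $0$. Denote the initial values by $y_j^{\rm in}$. We claim that on every staircase:

- $y_j-y_j^{\rm in}\in\mathcal B$ and $\theta_j\in\mathcal B$ for all $j$;
- the residues at infinity of the $y_j^\circ$, $j\notin K$, are algebraically independent.

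Here the residue at infinity of a function of order at most $0$ is its class modulo functions of negative order. The claim holds on $\Sigma_0$. Consider a flip at $j$.

If $j-1$ or $j+1$ lies in $K$, then $s_j^\circ$ has order $1$ and $1/s_j\in\mathcal B$. The residues do not change. Otherwise $s_j^\circ$ has a nonzero residue, so $s_j$ is a unit of $\mathcal B$. The residues then undergo a birational transformation. In both cases (4) preserves the claim.

*The degree of $\tau_P^\circ$.* Taking orders in (9), we see that

$$
\deg_K\tau_1^\circ+\deg_K\tau_2^\circ-\deg_K\tau_0^\circ-\deg_K\tau_3^\circ
$$

equals $1$ if the index $j$ of the vertex $2$ satisfies $\{j-1,j+1\}\cap K\neq\emptyset$, and equals $0$ otherwise.

Sum this relation over the squares whose vertex $2$ is $P+(k-1,1-l)$ with $k,l\ge1$ and has $\nu\ge N$. That vertex has index $i+k-l$, and the condition on $\nu$ is $kq+lp\le\nu(P)$. The sum telescopes to $\deg_K\tau_P^\circ=d_K(P)$. In particular $d(P)\ge1$, so $\tau_P^\circ$ is irreducible.

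*The denominators.* After substituting the Grassmann expansions, $\tau_P=\tau_P^\circ+\tau_+$, where $\tau_+$ has degree at least $2$ in the $\xi$'s. Thus

$$
\frac1{\tau_P}=\sum_{k\ge0}\frac{(-\tau_+)^k}{(\tau_P^\circ)^{k+1}} .
$$

Let $r=\lfloor|I|/2\rfloor$. By Theorem 4.2, the denominator of the $I$-component divides $(\tau_P^\circ)^{r+1}$.

To see that nothing cancels, choose $j$ with $\partial_j\tau_P^\circ\ne0$, where $\partial_j=\partial/\partial y_j^{\rm in}$. Write $I=\{i_1<i_2<\cdots\}$. Give $y_j^{\rm in}$ the nilpotent part $\xi_{i_1}\xi_{i_2}+\dots+\xi_{i_{2r-1}}\xi_{i_{2r}}$, and set all other nilpotent initial components to zero. For even $|I|$, the coefficient of $(\tau_P^\circ)^{-r-1}$ is

$$
(-1)^r\,r!\,(\tau_Py_P)^\circ\,(\partial_j\tau_P^\circ)^r .
$$

By Theorem 4.2 it is not divisible by $\tau_P^\circ$.

For odd $|I|$, choose $k$ such that the coefficient of $\theta_k^{\rm in}$ in $\tau_P\theta_P$ is not divisible by $\tau_P^\circ$, and set $\theta_k^{\rm in}=\xi_{i_{2r+1}}$ in addition. The same calculation applies, with this coefficient in place of $(\tau_Py_P)^\circ$.

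*Conclusion.* Differentiation preserves $\mathcal B$. So all components of $y_P-y_i^{\rm in}$ and of $\theta_P$ have order at most $0$. The degree of $u_{P,I}$ is therefore that of its denominator, except when $I=\emptyset$ and $i\in K$, where the order is $1$. $\square$

**Corollary 5.2.** *Let $M\ge1$, and let $\Phi$ be the reduced mapping for a lattice vector $V$ with $\nu=\nu(V)\ge N$. Regard $\Phi$ as a birational map of projective space of dimension $N2^M$. Then*

$$
0\le\deg\Phi-\big(\lfloor M/2\rfloor+1\big)\sum_{P}d(P)\le M,
$$

*where $P$ runs over one period of $\Sigma_0+V$. In particular,*

$$
\deg\Phi=\big(\lfloor M/2\rfloor+1\big)\frac{(p+q)\,\nu^2}{2pq}+O(\nu).
$$

*Proof.* By Theorems 4.2 and 5.1, the least common denominator of the components is $\prod_P(\tau_P^\circ)^{\lfloor M/2\rfloor+1}$. A component with $I\ne\emptyset$ has order at most $0$ in the body variables, and it is a polynomial of degree at most $M$ in the other variables. A component with $I=\emptyset$ has order $1$. $\square$

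**The super-QRT mapping.** Take $(p,q)=(2,1)$ and $x_\nu=u_{\nu+1}-u_\nu$. We compute the degree of $x_{n+1}$ in the body of $x_1$, with $x_0$ fixed. This is the degree in the body of $u_2$.

Here the index of a vertex is congruent to $-\nu$ modulo $3$. So (10) counts the squares whose vertex $2$ has $\nu\not\equiv2\pmod 3$. Summing over the two points $\nu=n+1$ and $\nu=n+2$ gives

$$
\sum_{1\le k\le n,\ 3\nmid k}(n+1-k)=\Big\lfloor\frac{(n+1)^2}{3}\Big\rfloor .
$$

The two tau functions have coprime bodies. Hence, over any finitely generated Grassmann algebra, the component of $x_{n+1}$ with $|I|=2r>0$ has degree

$$
(r+1)\big\lfloor(n+1)^2/3\big\rfloor .
$$

For $r=1$ this is the sequence $0,2,6,10,16,24,32,42,\dots$, with generating function

$$
\frac{2z(1+z)}{(1-z)^2(1-z^3)} .
$$

This is the generating function fitted in [9]. There the odd data are fixed by $\gamma=\xi_1\xi_2$. That does not change the degree, because the coefficient of the double pole still contains the free components $y^{\rm in}_{j,\{1,2\}}$ multiplied by $\partial_j\tau_P^\circ$.

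## 6. Conclusions

Under the parameter condition of Section 2.3, every periodic reduction of the lattice super-KdV equation with $p,q\geq1$ and $p+q\ge3$ is Liouville integrable in the sense of Theorem 3.1 and has a space of initial conditions.

The quadratic growth found in [9, 10] holds for all these periods and all finitely generated Grassmann algebras. Its cause is that the Grassmann-valued solution has only simple poles, along the zeros of a polynomial tau function. Expansion in the generators raises the order of these poles but creates no new ones, so it multiplies the degree by $\lfloor|I|/2\rfloor+1$.

Theorem 3.1 concerns the mapping on the supermanifold. We have not shown that the component systems of Section 5 are Liouville integrable as ordinary maps, and we have not solved the mappings in theta functions.
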